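\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Arr}{\mathscr{C}^{\to}}
\newcommand{\Alg}{\textnormal{ps-}T\textnormal{-alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\To}{\Rightarrow}
\newcommand{\by}[1]{\overset{#1}{\Longrightarrow}}

\begin{document}

\title{Distributive Laws over KZ Doctrines via Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ doctrines, lax-idempotent pseudomonads, pseudo-distributive laws}

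\begin{abstract}
We give a short proof of Walker's theorem on lifting a KZ pseudomonad $P$ to
the pseudoalgebras of an arbitrary pseudomonad $T$. The theorem identifies the
existence of such a lifting with the existence of a pseudo-distributive law, in
the usual form, in a reduced algebraic form, or in a form stated through
admissible maps and left extensions. We replace the large pasting calculations
of the original proof by arguments about isomorphism classes of 1-cells.

The proof also gives more: $P$ lifts as soon as Beck's axioms hold up to
isomorphisms, with no coherence required of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Beck \cite{beck}, the liftings of one monad to the algebras of
another are classified by distributive laws. The same holds for pseudomonads
\cite{marm1999,chp,gl}, but Beck's four equations then become four invertible
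modifications, subject to a long list of coherence axioms. We are concerned
with the case in which the pseudomonad $P$ to be lifted is a KZ pseudomonad in
the sense of Kock \cite{kock} and Z\"oberlein \cite{zober}. The standard
example is the free cocompletion, which lifts to monoidal categories by Day
convolution \cite{imkelly}.

How much of the coherence is needed in this case? When the other pseudomonad
$T$ is KZ or coKZ, the question was studied by Marmolejo
\cite[Section 11]{marm1999} and by Marmolejo and Wood \cite{mw2012}. For
arbitrary $T$, Walker \cite[Theorem 35]{walker} showed that three modifications
and three axioms suffice. He also showed that these may be traded for a list of
properties of left extensions and of the admissible maps of Bunge and Funk
\cite{bf}, and that $P$ then lifts as a KZ doctrine. Later work such as
\cite{adl,dls} relies on his results, and his is the only proof of the theorem
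known to us. It builds two families of adjunctions, verifies their triangle
identities by pasting, identifies the exhibiting 2-cells of a series of left
extensions, and then checks the axioms for the lifted algebras one at a time.

We reprove the theorem without these calculations, by means of three
observations. Firstly, the left extensions that matter are exhibited by
invertible 2-cells. Being such an extension is a property of a 1-cell up to
isomorphism, so the exhibiting 2-cells need never be identified. Secondly,
$Ty_A$ is an embedding, meaning that $PTy_A$ has a right adjoint with
invertible unit. This follows from the invertibility of just two 2-cells, and
embeddings can be cancelled, so that $T$ preserves all admissible maps.
Thirdly, a pseudomorphism is a pseudoalgebra in a 2-category of arrows. There,
every axiom of the lifted structure follows from the corresponding given axiom
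by one and the same uniqueness argument.

Since we never ask which isomorphism is being used, we obtain a stronger
statement, which appears to be new: a pseudo-distributive law over $P$ exists
if and only if there is an ordinary distributive law on the homotopy category.

From \cite{walker} we take the statement, the plan of proving it as a cycle,
and the formulas for the right adjoint of $PTy_A$, for its counit, and for the
lifted algebra maps. None of the results of that paper is assumed. We quote
only general facts about pseudomonads, namely Beck's theorem and a derived unit
law, and the basic properties of a single KZ pseudomonad. Each is stated where
it is used.

In Section \ref{background} we fix our terminology and prove some elementary
facts about left extensions and admissible maps. In Section \ref{laws} we
recall the notions of distributive law to be compared, and prove the main
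result, Theorem \ref{main}. In Section \ref{consequences} we deduce the
criterion in the homotopy category, and recover the essential uniqueness of
these laws.

\section{Background\label{background}}

This section treats $T$ and $P$ separately; their interaction is left to the
next. Throughout, $\C$ is a 2-category and $(T,u,m)$ is a pseudomonad on $\C$.
We write $\cdot$ for composition of 1-cells and for whiskering, and $\circ$ for
vertical composition. Pseudofunctoriality constraints are suppressed. Two
2-cells are \emph{conjugate} if one is obtained from the other by composing
with invertible 2-cells on both sides.

\subsection{Pseudoalgebras and the 2-Category of Arrows}

We begin with the algebras. Of their own axioms we need to remember only the
domains of the 2-cells being equated.

\begin{defn}
A \emph{pseudo $T$-algebra} $(A,x)$ is a 1-cell $x\colon TA\to A$ with
invertible 2-cells $1\To x\cdot u_A$ and $x\cdot Tx\To x\cdot m_A$. These
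satisfy the usual unit axioms, which equate 2-cells out of $x$, and the
associativity axiom, which equates 2-cells out of $x\cdot Tx\cdot T^2x$.

A \emph{pseudo $T$-morphism} $(F,\phi)\colon(A,x)\to(X,w)$ is a 1-cell
$F\colon A\to X$ with an invertible $\phi\colon F\cdot x\To w\cdot TF$ such that
\[
F\To F\cdot x\cdot u_A\by{\phi}w\cdot TF\cdot u_A\cong w\cdot u_X\cdot F
\]
is the unit cell of $w$ whiskered by $F$, and the following composites agree:
\begin{gather*}
F\cdot x\cdot Tx\To F\cdot x\cdot m_A\by{\phi}w\cdot TF\cdot m_A
 \cong w\cdot m_X\cdot T^2F,\\
F\cdot x\cdot Tx\by{\phi}w\cdot TF\cdot Tx\by{T\phi}w\cdot Tw\cdot T^2F
 \To w\cdot m_X\cdot T^2F.
\end{gather*}
A \emph{$T$-transformation} $(F,\phi)\To(G,\psi)$ is a 2-cell
$\tau\colon F\To G$ with $\psi\circ(\tau\cdot x)=(w\cdot T\tau)\circ\phi$.
These form a 2-category $\Alg$, with a forgetful 2-functor $U$ to $\C$.
\end{defn}

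\begin{defn}
The 2-category $\Arr$ has the 1-cells of $\C$ as its objects. A 1-cell
$L\to L'$, called a \emph{square}, is a triple $(f,g,\varphi)$ with
$\varphi\colon L'\cdot f\To g\cdot L$ invertible. A 2-cell
$(f,g,\varphi)\To(f',g',\varphi')$ is a pair $\sigma\colon f\To f'$,
$\tau\colon g\To g'$ with
\begin{equation}
\varphi'\circ(L'\cdot\sigma)=(\tau\cdot L)\circ\varphi.\label{cylinder}
\end{equation}
The first and second components define 2-functors $\dom,\cod\colon\Arr\to\C$.
\end{defn}

Regarding morphisms of algebras as algebras in a 2-category of arrows is a
standard device of two-dimensional monad theory. We use it in the following
form.

\begin{lem}\label{arrows}
The pseudomonad $T$ induces a pseudomonad on $\Arr$, strictly preserved by
$\dom$ and $\cod$. For this pseudomonad:
\begin{enumerate}
\item a pseudo $T$-algebra is a pseudo $T$-morphism in $\C$;
\item a pseudo $T$-morphism is a square $(f,g,\varphi)$ in which $f$ and $g$
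are pseudo $T$-morphisms and $\varphi$ is a $T$-transformation;
\item a $T$-transformation is a 2-cell $(\sigma,\tau)$ in which $\sigma$ and
$\tau$ are $T$-transformations.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $T$ componentwise. As unit and multiplication at $L$ take the
pseudonaturality squares of $u$ and $m$ at $L$. For the constraints of $T$, the
pseudonaturality cells of $u$ and $m$, and the three modifications, take the
pairs of corresponding 2-cells of $\C$. These pairs satisfy \eqref{cylinder}
by the pseudofunctor, pseudonaturality and modification axioms respectively.

An equation between 2-cells of $\Arr$ holds exactly when it holds in both
components. This gives the pseudomonad axioms and (3). For (1) and (2) it
leaves only the condition \eqref{cylinder} on the structure 2-cells. For the
two structure cells of an algebra $(x,z,\xi)\colon TL\to L$, this condition is
the pair of axioms making $(L,\xi)$ a pseudo $T$-morphism. For the structure
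cell $(\phi,\psi)$ of a morphism $(f,g,\varphi)$ from $(x,z,\xi)$ to
$(x',z',\xi')$, it reads
\[
(z'\cdot T\varphi)\circ(\xi'\cdot Tf)\circ(L'\cdot\phi)
=(\psi\cdot TL)\circ(g\cdot\xi)\circ(\varphi\cdot x),
\]
which says that $\varphi$ is a $T$-transformation.
\end{proof}

\subsection{Left Extensions and Their Lifting to Algebras}

Recall that $\eta\colon F\To H\cdot L$ exhibits $H$ as a \emph{left extension}
of $F$ along $L$ if $\tau\mapsto(\tau\cdot L)\circ\eta$ is a bijection from
2-cells $H\To K$ to 2-cells $F\To K\cdot L$, for every $K$. When $\eta$ is
invertible it plays no part in this condition, which suggests the following.

\begin{defn}
Let $L\colon A\to B$. A 1-cell $H\colon B\to X$ is an \emph{$L$-extension} if,
for every $K\colon B\to X$, the \emph{restriction} $\tau\mapsto\tau\cdot L$ is
a bijection from 2-cells $H\To K$ to 2-cells $H\cdot L\To K\cdot L$.
\end{defn}

This property depends only on the isomorphism classes of $H$ and $L$. An
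invertible 2-cell $F\To H\cdot L$ exhibits a left extension if and only if $H$
is an $L$-extension.

\begin{lem}\label{ext}
In any 2-category:
\begin{enumerate}
\item a 2-cell between $L$-extensions is invertible if its restriction is, and
so $L$-extensions with isomorphic restrictions are isomorphic;
\item if $H$ is an $M$-extension and $H\cdot M$ is an $L$-extension, then $H$
is an $(M\cdot L)$-extension;
\item if $L\dashv R$ with invertible unit, then every composite $H\cdot R$ is
an $L$-extension.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), extend the inverse of the restriction. For (2), compose the two
bijections. For (3), if $\eta$ is the unit then
$\tau\mapsto(\tau\cdot L)\circ(H\cdot\eta)$ is the mates bijection from 2-cells
$H\cdot R\To K$ to 2-cells $H\To K\cdot L$, and $H\cdot\eta$ is invertible.
\end{proof}

We also need two well known facts about adjunctions. For the first, compare
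\cite{rv} and \cite[Section 1]{ab}.

\begin{lem}\label{adj}
In any 2-category:
\begin{enumerate}
\item if $R\cdot L\cong1$ and there is a 2-cell
$\varepsilon\colon L\cdot R\To1$ with $\varepsilon\cdot L$ and
$R\cdot\varepsilon$ invertible, then $L\dashv R$ with invertible unit;
\item if $G$ has a right adjoint with invertible unit and $G\cdot L\dashv S$,
then $L\dashv S\cdot G$, with the same unit as $G\cdot L\dashv S$.
\end{enumerate}
\end{lem}

\begin{proof}
A 2-cell $\eta\colon1\To R\cdot L$ is the unit of an adjunction if and only if,
for all 1-cells $a$ and $b$, the map $\tau\mapsto(R\cdot\tau)\circ(\eta\cdot a)$
is a bijection from 2-cells $L\cdot a\To b$ to 2-cells $a\To R\cdot b$.

(1) Take $\eta$ invertible, and consider the map
$\sigma\mapsto(\varepsilon\cdot b)\circ(L\cdot\sigma)$ in the other direction.
The two round trips are composition with
$((\varepsilon\cdot L)\circ(L\cdot\eta))\cdot a$ and with
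$((R\cdot\varepsilon)\circ(\eta\cdot R))\cdot b$. Both are bijections, and so
both maps are.

(2) Whiskering by $G$ is bijective on 2-cells. Hence 2-cells $L\cdot a\To b$
correspond to 2-cells $G\cdot L\cdot a\To G\cdot b$, and these correspond to
2-cells $a\To S\cdot G\cdot b$ by pasting with the unit.
\end{proof}

The next proposition supplies all the coherence for the lifted algebras. Parts
(2) and (3) are a special case of the theory of algebraic left extensions of
Koudenburg \cite{koud} and Weber \cite{weber}, used in
\cite[Prop.~14]{walker}. Working in $\Arr$ proves them together with (1).

\begin{prop}\label{transport}
Let $(A,x)$ be a pseudo $T$-algebra, let $L\colon A\to B$ and $z\colon TB\to B$
be 1-cells, and let $\xi\colon L\cdot x\To z\cdot TL$ be invertible.
\begin{enumerate}
\item Suppose that $1_B$ and $z\cdot u_B$ are $L$-extensions, $z$ is a
$TL$-extension, $z\cdot Tz$ and $z\cdot m_B$ are $T^2L$-extensions, and
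$z\cdot Tz\cdot T^2z$ is a $T^3L$-extension. Then $z$ carries a pseudo
$T$-algebra structure making $(L,\xi)$ a pseudo $T$-morphism.
\end{enumerate}
Given such a structure, let $(X,w)$ be a pseudo $T$-algebra, and let
$E\colon B\to X$ be an $L$-extension such that $E\cdot z$ and $w\cdot TE$ are
$TL$-extensions and $E\cdot z\cdot Tz$ is a $T^2L$-extension.
\begin{enumerate}\setcounter{enumi}{1}
\item If $F\colon(A,x)\to(X,w)$ is a pseudo $T$-morphism and
$c\colon F\To E\cdot L$ is invertible, then $E$ carries a pseudo $T$-morphism
structure making $c$ a $T$-transformation.
\item With any pseudo $T$-morphism structure, $E$ is an $(L,\xi)$-extension in
$\Alg$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a square $(f,g,\varphi)\colon M\to M'$ \emph{extending} if $g$ is an
$M$-extension. For such a square, \eqref{cylinder} has exactly one solution
$\tau$ for each $\sigma$. Thus:
\begin{quote}
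$(*)$ $\dom$ is bijective on 2-cells from an extending square to any parallel
square. If both squares are extending, it reflects invertibility.
\end{quote}
In particular, an equation between 2-cells out of an extending square holds as
soon as it holds after applying $\dom$. Put $s=(x,z,\xi)\colon TL\to L$.

(1) The squares $1_L$, $s\cdot u_L$, $s\cdot Ts$ and $s\cdot m_L$ are
extending, so the two structure cells of $(A,x)$ lift to invertible 2-cells
$1_L\To s\cdot u_L$ and $s\cdot Ts\To s\cdot m_L$. The algebra axioms for these
equate 2-cells out of the extending squares $s$ and $s\cdot Ts\cdot T^2s$, and
$\dom$ sends them to the axioms of $(A,x)$. So they hold, and Lemma
\ref{arrows}(1) applies.

(2) The identity pseudo $T$-morphism on $(X,w)$ is an algebra
$s'\colon T1_X\to1_X$ in $\Arr$. Put $t=(F,E,c)\colon L\to1_X$. The squares
$t\cdot s$ and $s'\cdot Tt$ are extending, so the structure cell of $F$ lifts
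to an invertible 2-cell $t\cdot s\To s'\cdot Tt$. The morphism axioms equate
2-cells out of the extending squares $t$ and $t\cdot s\cdot Ts$, and $\dom$
sends them to the axioms of $F$. So they hold, and Lemma \ref{arrows}(2)
applies.

(3) Let $K\colon(B,z)\to(X,w)$ be a pseudo $T$-morphism. A $T$-transformation
$E\cdot L\To K\cdot L$ has the form $\tau\cdot L$ for a unique 2-cell
$\tau\colon E\To K$. The pair $(\tau\cdot L,\tau)$ is a 2-cell between the
pseudo $T$-morphisms $t=(E\cdot L,E,\id)$ and $(K\cdot L,K,\id)$ in $\Arr$. Its
$T$-transformation axiom equates 2-cells out of the extending square
$t\cdot s$, and holds after applying $\dom$. So $\tau$ is a $T$-transformation
by Lemma \ref{arrows}(3).
\end{proof}

\subsection{KZ Doctrines and Embeddings}

As in \cite{walker}, we distinguish the algebraic presentation of a KZ
pseudomonad from its presentation by left extensions.

\begin{defn}
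A \emph{KZ pseudomonad} is a pseudomonad $(P,y,\mu)$, with unit modifications
$\alpha\colon\mu\cdot yP\To1$ and $\beta\colon1\To\mu\cdot Py$, together with a
modification $\theta\colon Py\To yP$ such that:
\begin{enumerate}
\item[(K1)] $\theta\cdot y$ is the pseudonaturality isomorphism
$Py\cdot y\cong yP\cdot y$;
\item[(K2)] $\alpha\circ(\mu\cdot\theta)\circ\beta=\id$.
\end{enumerate}
\end{defn}

\begin{defn}
Suppose that each object $A$ is assigned a 1-cell $y_A\colon A\to PA$, and call
a 1-cell $PA\to PB$ a \emph{homomorphism} if it is a $y_A$-extension. Then
$(P,y)$ is a \emph{KZ doctrine} if every $F\colon A\to PB$ is isomorphic to
$\overline F\cdot y_A$ for some homomorphism $\overline F$, and the
homomorphisms contain the identities and are closed under composition.
\end{defn}

This is \cite[Definition 3.1]{mw2012}, with the choice of the left extensions
$\overline F$ left unspecified. From now on $(P,y,\mu)$ is a KZ pseudomonad on
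$\C$. We use the following standard facts \cite{kock,marm1997,mw2012}. There
are adjunctions $Py_A\dashv\mu_A$ with invertible unit, and $(P,y)$ is a KZ
doctrine with $\overline F=\mu_B\cdot PF$. In particular, every $Pf$ and every
$\mu_A$ is a homomorphism.

\begin{defn}
A 1-cell $L\colon A\to B$ is \emph{admissible} \cite{bf} if $PL$ has a right
adjoint $r$. We then write $R_L=r\cdot y_B\colon B\to PA$. If moreover the unit
of $PL\dashv r$ is invertible, we call $L$ an \emph{embedding}.
\end{defn}

Thus each $y_A$ is an embedding, with $r=\mu_A$. The term is used in this way
in \cite{escardo,walkerpres}. The following lemma is essentially due to Bunge
and Funk \cite{bf} (see also \cite{walkeryoneda}); we include its proof.

\begin{lem}\label{emb}
Let $L\colon A\to B$ be admissible.
\begin{enumerate}
\item $R_L$ is a left extension of $y_A$ along $L$, and the exhibiting 2-cell
is invertible if and only if $L$ is an embedding.
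\item If $L$ is an embedding, the $L$-extensions $B\to PX$ are exactly the
1-cells isomorphic to $E\cdot R_L$ for a homomorphism $E\colon PA\to PX$. They
are therefore closed under composition with homomorphisms, and every 1-cell
$A\to PX$ is isomorphic to the restriction of one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $PL\dashv r$ have unit $\eta$ and counit $\varepsilon$. We first show that
$r$ is a homomorphism. Let $r'=\overline{r\cdot y_B}$, and choose
$\rho\colon r'\To r$ with $\rho\cdot y_B$ invertible. Then
$\rho\cdot PL\cdot y_A$ is invertible, because $PL\cdot y_A\cong y_B\cdot L$.
Since $1_{PA}$ is a homomorphism, it follows that
$\eta=(\rho\cdot PL)\circ\eta'$ for some $\eta'\colon1\To r'\cdot PL$. The
2-cell $\sigma=(r'\cdot\varepsilon)\circ(\eta'\cdot r)$ satisfies
$\rho\circ\sigma=(r\cdot\varepsilon)\circ(\eta\cdot r)=\id$. Hence
$\sigma\cdot y_B$ is the inverse of $\rho\cdot y_B$. As $r'$ is a
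$y_B$-extension, $\sigma\circ\rho=\id$ as well, and so $r\cong r'$.

Now let $E\colon PA\to PX$ be a homomorphism. Every 1-cell $B\to PX$ is
isomorphic to one of the form $K\cdot y_B$, and there are bijections between
the following kinds of 2-cell:
\[
\begin{array}{ll}
E\cdot r\cdot y_B\To K\cdot y_B\\
E\cdot r\To K&\text{as $E\cdot r$ is a homomorphism,}\\
E\To K\cdot PL&\text{as $PL\dashv r$,}\\
E\cdot y_A\To K\cdot PL\cdot y_A\cong K\cdot y_B\cdot L\qquad
 &\text{as $E$ is a homomorphism.}
\end{array}
\]
The composite bijection is pasting with
\[
E\cdot y_A\by{\eta}E\cdot r\cdot PL\cdot y_A\cong E\cdot R_L\cdot L,
\]
so this 2-cell exhibits $E\cdot R_L$ as a left extension. Taking $E=1$ gives
(1), since $\eta$ is a 2-cell between homomorphisms and so is invertible
exactly when $\eta\cdot y_A$ is.

If $L$ is an embedding, we have shown that $E\cdot R_L$ is an $L$-extension
with restriction isomorphic to $E\cdot y_A$. By Lemma \ref{ext}(1), any
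$L$-extension $H\colon B\to PX$ is then isomorphic to
$\overline{H\cdot L}\cdot R_L$. This gives (2).
\end{proof}

\section{Pseudo-Distributive Laws over KZ Doctrines\label{laws}}

We now let $T$ and $P$ interact. After recalling the notions to be compared, we
state the main theorem and prove its formal implications. The two substantial
implications then receive a subsection each.

\subsection{Notions of Lifting and of Distributive Law}

\begin{defn}
We say that $P$ \emph{lifts to a pseudomonad} (respectively \emph{to a KZ
pseudomonad}) if there is a pseudomonad (respectively a KZ pseudomonad)
$\widetilde P$ on $\Alg$ with $U\widetilde P=PU$, all of whose structure is
sent by $U$ to that of $P$. We say that $P$ \emph{lifts to a KZ doctrine} if
there is a KZ doctrine $(\widetilde P,\widetilde y)$ on $\Alg$ such that
$U\widetilde P=PU$ on objects, $U\widetilde y=yU$, and $U$ sends homomorphisms
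to homomorphisms.
\end{defn}

Given 1-cells $\lambda_A\colon TPA\to PTA$, we abbreviate
\[
\Phi_A=\mu_{TA}\cdot P\lambda_A\cdot\lambda_{PA}\colon TP^2A\to PTA.
\]

\begin{defn}\label{dist}
A \emph{pseudo-distributive law} is a pseudonatural transformation
$\lambda\colon TP\to PT$ with invertible modifications
\begin{align*}
\omega_1&\colon Pu\To\lambda\cdot uP, &
\omega_2&\colon yT\To\lambda\cdot Ty,\\
\omega_3&\colon Pm\cdot\lambda T\cdot T\lambda\To\lambda\cdot mP, &
\omega_4&\colon\Phi\To\lambda\cdot T\mu,
\end{align*}
satisfying the coherence axioms of \cite[Section 4]{marm1999}; see also
\cite{mw2008,gl}.
\end{defn}

We use only four of these axioms, namely (C2)--(C5) below. In stating them we
write $\cong$ for pseudonaturality isomorphisms, and we name the two invertible
composites
\begin{align*}
j&\colon\ \mu T\cdot PyT\cdot\lambda\by{P\omega_2}
 \mu T\cdot P\lambda\cdot PTy\cdot\lambda\cong\Phi\cdot TPy,\\
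k&\colon\ \mu T\cdot yPT\cdot\lambda\cong
 \mu T\cdot P\lambda\cdot yTP\by{\omega_2P}\Phi\cdot TyP.
\end{align*}
The additional axiom (C1) involves $\theta$, and is Walker's.
\begin{enumerate}
\item[(C1)] $(\Phi\cdot T\theta)\circ j=k\circ(\mu T\cdot\theta T\cdot\lambda)$.
\item[(C2)] The following composites agree:
\begin{gather*}
yT\cdot u\by{\omega_2}\lambda\cdot Ty\cdot u\cong\lambda\cdot uP\cdot y,\\
yT\cdot u\cong Pu\cdot y\by{\omega_1}\lambda\cdot uP\cdot y.
\end{gather*}
\item[(C3)] The composite
$yT\cdot m\by{\omega_2}\lambda\cdot Ty\cdot m\cong\lambda\cdot mP\cdot T^2y$
agrees with
\begin{align*}
yT\cdot m\cong Pm\cdot yT^2&\by{\omega_2T}Pm\cdot\lambda T\cdot TyT\\
&\by{T\omega_2}Pm\cdot\lambda T\cdot T\lambda\cdot T^2y
 \by{\omega_3}\lambda\cdot mP\cdot T^2y.
\end{align*}
\item[(C4)] $(\omega_4\cdot TPy)\circ j\circ(\beta T\cdot\lambda)
 =\lambda\cdot T\beta$.
\item[(C5)] $(\lambda\cdot T\alpha)\circ(\omega_4\cdot TyP)\circ k
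 =\alpha T\cdot\lambda$.
\end{enumerate}

The next two definitions are \cite[Definitions 29 and 33]{walker}.

\begin{defn}
A \emph{pseudo-distributive law over a KZ pseudomonad} consists of $\lambda$,
$\omega_1$, $\omega_2$ and $\omega_3$ as in Definition \ref{dist}, subject only
to (C1), (C2) and (C3).
\end{defn}

\begin{defn}
There is a \emph{pseudo-distributive law over a KZ doctrine} if the following
hold for all $A$.
\begin{enumerate}
\item[(D1)] $T$ preserves admissible maps.
\item[(D2)] The 2-cell $\omega_2\colon y_{TA}\To\lambda_A\cdot Ty_A$ exhibiting
the left extension $\lambda_A$ of $y_{TA}$ along $Ty_A$ is invertible.
\item[(D3)] Whenever $c$ exhibits $E\colon PB\to PA$ as a left extension along
$y_B$, the 2-cell $\lambda_A\cdot Tc$ exhibits $\lambda_A\cdot TE$ as a left
extension along $Ty_B$.
\item[(D4)] The first composites in (C2) and (C3) exhibit
$\lambda_A\cdot u_{PA}$ and $\lambda_A\cdot m_{PA}$ as left extensions along
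$y_A$ and $T^2y_A$ respectively.
\end{enumerate}
\end{defn}

\begin{rem}\label{restate}
Given (D1), Lemma \ref{emb} shows that the left extension in (D2) exists, that
$\lambda_A\cong R_{Ty_A}$, and that (D2) says $Ty_A$ is an embedding. All the
exhibiting 2-cells in (D3) and (D4) are then invertible. So (D3) says that
$\lambda_A\cdot TE$ is a $Ty_B$-extension for every homomorphism
$E\colon PB\to PA$. Likewise (D4) says that $\lambda_A\cdot u_{PA}$ is a
$y_A$-extension and $\lambda_A\cdot m_{PA}$ is a $T^2y_A$-extension. We use the
conditions in this form.
\end{rem}

To these notions we add one with no coherence axioms.

\begin{defn}
A \emph{bare law} is a family of 1-cells $\lambda_A\colon TPA\to PTA$ such that
each $\Phi_A\cdot T\theta_A$ is invertible and, for all $A$ and all
$f\colon A\to B$, there exist isomorphisms
\begin{align*}
\lambda_B\cdot TPf&\cong PTf\cdot\lambda_A, &
\lambda_A\cdot Ty_A&\cong y_{TA},\\
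\lambda_A\cdot u_{PA}&\cong Pu_A, &
\lambda_A\cdot m_{PA}&\cong Pm_A\cdot\lambda_{TA}\cdot T\lambda_A.
\end{align*}
\end{defn}

\subsection{The Main Theorem}

The equivalence of (a)--(f) below is \cite[Theorem 35]{walker}.

\begin{thm}\label{main}
Let $(T,u,m)$ be a pseudomonad and $(P,y,\mu)$ a KZ pseudomonad on a 2-category
$\C$. The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ lifts to a KZ doctrine on $\Alg$;
\item[(b)] $P$ lifts to a KZ pseudomonad on $\Alg$;
\item[(c)] $P$ lifts to a pseudomonad on $\Alg$;
\item[(d)] there is a pseudo-distributive law over a KZ doctrine;
\item[(e)] there is a pseudo-distributive law over a KZ pseudomonad;
\item[(f)] there is a pseudo-distributive law $TP\to PT$;
\item[(g)] there is a bare law.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the following cycle, in which the dotted implications are Theorems
\ref{gd} and \ref{da} below.
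\[
\xymatrix@R=0.4em{
 & (a)\ar@{=>}[r] & (b)\ar@{=>}[r] & (c)\ar@{=>}[dd]\\
(d)\ar@{::>}[ru]\\
 & (g)\ar@{::>}[lu] & (e)\ar@{=>}[l] & (f)\ar@{=>}[l]}
\]

$(a)\Longrightarrow(b)$: This is the passage from KZ doctrines to KZ
pseudomonads of \cite[Theorem 4.1]{mw2012}. We spell it out to show that the
given pseudomonad lifts on the nose.

Suppose $F$ is a pseudo $T$-morphism from $(A,x)$ to $\widetilde P(B,x')$, and
$c\colon F\cong E\cdot y_A$ with $E$ a homomorphism. Then $E$ is isomorphic,
compatibly with $c$, to the 1-cell underlying the extension of $F$ in $\Alg$.
Transporting structure makes $E$ a homomorphism of $\widetilde P$ and $c$ a
$T$-transformation. In this way we lift $Pf$, for each pseudo $T$-morphism $f$,
so that the pseudonaturality cell $y_f$ is a $T$-transformation. We likewise
lift $\mu_A$ so that $\alpha_A$ is a $T$-transformation.

Comparing the universal properties in $\Alg$ and in $\C$, a 2-cell from a
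homomorphism of $\widetilde P$ to a parallel pseudo $T$-morphism is a
$T$-transformation as soon as its restriction along $y$ is. This applies to all
the remaining data, whose restrictions are pastings of $T$-transformations
already obtained:
\begin{itemize}
\item for $P\sigma$, with $\sigma$ a $T$-transformation, and for the
constraints of $P$, by pseudonaturality of $y$;
\item for the pseudonaturality cells of $\mu$, because $\alpha$ is a
modification;
\item for $\theta$ by (K1), and then for $\beta$ by (K2);
\item for the associator $\gamma\colon\mu\cdot P\mu\To\mu\cdot\mu P$, by the
derived unit law \cite[Prop.~8.1]{marm1997}, which says that
$(\mu\cdot\alpha P)\circ(\gamma\cdot yP^2)$ is the composite
$\mu\cdot P\mu\cdot yP^2\cong\mu\cdot yP\cdot\mu\by{\alpha}\mu$.
\end{itemize}
All the axioms hold in $\Alg$ because $U$ is faithful on 2-cells.

$(b)\Longrightarrow(c)$: Forget $\theta$.

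$(c)\Longrightarrow(f)$: For any two pseudomonads, a lifting of one to the
pseudoalgebras of the other gives a pseudo-distributive law. This is Beck's
theorem for pseudomonads \cite[Theorem 5.4]{chp}; see also \cite{marm1999,gl}.

$(f)\Longrightarrow(e)$: Only (C1) needs proof. Compose each side of it with
the invertible 2-cells $\beta T\cdot\lambda$ (before) and
$(\lambda\cdot T\alpha)\circ(\omega_4\cdot TyP)$ (after). By interchange of
$\omega_4$ with $T\theta$ and by (C4), the left side becomes
$\lambda\cdot T(\alpha\circ(\mu\cdot\theta)\circ\beta)$. By (C5), the right
side becomes $(\alpha\circ(\mu\cdot\theta)\circ\beta)T\cdot\lambda$. Both are
identities by (K2).

$(e)\Longrightarrow(g)$: The four isomorphisms are part of the data. By (K2)
the 2-cell $\mu\cdot\theta$ is invertible, and so $\Phi\cdot T\theta$ is
invertible by (C1).
\end{proof}

\subsection{From Bare Laws to Laws over KZ Doctrines}

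In this subsection we prove $(g)\Longrightarrow(d)$, starting with the maps
$Ty_A$. The right adjoint and the 2-cell $\varepsilon$ below are those of
\cite[Lemma 41]{walker}, but Lemma \ref{adj} spares us the triangle identities.
For $T$ the identity, the argument is close to a recognition principle for
lax-idempotency given by Abell\'an and Blom \cite[Section 2]{ab}.

\begin{prop}\label{Ty}
If $\lambda$ is a bare law, then each $Ty_A$ is an embedding, and
$R_{Ty_A}\cong\lambda_A$.
\end{prop}

\begin{proof}
Let $r$ be the homomorphism $\mu_{TA}\cdot P\lambda_A$, so that
$r\cdot y_{TPA}\cong\lambda_A$ and $\Phi_A=r\cdot\lambda_{PA}$. Since
\[
r\cdot PTy_A\cdot y_{TA}\cong r\cdot y_{TPA}\cdot Ty_A
\cong\lambda_A\cdot Ty_A\cong y_{TA},
\]
the homomorphisms $r\cdot PTy_A$ and $1$ are isomorphic. Let
$\varepsilon\colon PTy_A\cdot r\To1$ be the 2-cell whose restriction along
$y_{TPA}$ is
\[
PTy_A\cdot r\cdot y_{TPA}\cong PTy_A\cdot\lambda_A\cong\lambda_{PA}\cdot TPy_A
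\by{T\theta_A}\lambda_{PA}\cdot Ty_{PA}\cong y_{TPA},
\]
for any choice of the three isomorphisms.

Both $\varepsilon\cdot PTy_A$ and $r\cdot\varepsilon$ are 2-cells between
homomorphisms, so their invertibility can be tested by restricting along $y$.
The restriction of the first is conjugate to
$\varepsilon\cdot y_{TPA}\cdot Ty_A$, and hence to
$\lambda_{PA}\cdot T(\theta_A\cdot y_A)$, which is invertible by (K1). The
restriction of the second is conjugate to $\Phi_A\cdot T\theta_A$, which is
invertible by assumption. By Lemma \ref{adj}(1), $PTy_A\dashv r$ with
invertible unit.
\end{proof}

The next proposition is used in both remaining implications. Its first part
gives the conclusion of \cite[Prop.~42]{walker} by cancellation, and its second
part is a variant of \cite[Prop.~37]{walker}.

\begin{prop}\label{key}
Suppose that $Ty_A$ is an embedding for every object $A$.
\begin{enumerate}
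\item $T$ preserves admissible maps and embeddings.
\item Let $L\colon A\to B$ be an embedding, with $PL\dashv r$, and let
$N\colon TPA\to PX$ be a $Ty_A$-extension. Then $N\cdot Tr$ is a
$Ty_B$-extension and $N\cdot TR_L$ is a $TL$-extension.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $L\colon A\to B$ be admissible. From $y_B\cdot L\cong PL\cdot y_A$ we
obtain
\[
PTy_B\cdot PTL\cong PT(PL)\cdot PTy_A.
\]
Pseudofunctors preserve adjunctions, so the right side is a composite of left
adjoints. Both units are invertible if $L$ is an embedding. Now cancel $PTy_B$
by Lemma \ref{adj}(2).

(2) We have $TPL\dashv Tr$ with invertible unit. By Lemma \ref{ext}(3),
$N\cdot Tr$ is a $TPL$-extension, and its restriction is isomorphic to $N$. By
Lemma \ref{ext}(2) it is therefore an extension along
$TPL\cdot Ty_A\cong Ty_B\cdot TL$, with restriction isomorphic to
$N\cdot Ty_A$.

On the other hand, $TL$ and $Ty_B$ are embeddings. By Lemma \ref{emb}(2) there
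are a $TL$-extension $H$ with $H\cdot TL\cong N\cdot Ty_A$, and a
$Ty_B$-extension $H'$ with $H'\cdot Ty_B\cong H$. Then $H'$ is also a
$(Ty_B\cdot TL)$-extension with restriction isomorphic to $N\cdot Ty_A$. Hence
$N\cdot Tr\cong H'$, and $N\cdot TR_L\cong N\cdot Tr\cdot Ty_B\cong H$.
\end{proof}

\begin{thm}\label{gd}
In Theorem \ref{main}, (g) implies (d).
\end{thm}

\begin{proof}
Propositions \ref{Ty} and \ref{key}(1) give (D1) and (D2), and show that the
1-cells $\lambda_A$ of the bare law are the left extensions in (D2). We check
the other two conditions in the form of Remark \ref{restate}, using Lemma
\ref{emb}(2) throughout.

For (D3), apply Proposition \ref{key}(2) with $L=y_A$, $r=\mu_A$ and
$N=\lambda_A$. It shows that $\lambda_A\cdot T\mu_A$ is a $Ty_{PA}$-extension,
and so is isomorphic to $G\cdot\lambda_{PA}$ for some homomorphism $G$. Any
homomorphism $E\colon PB\to PA$ is isomorphic to $\mu_A\cdot PF$ for some
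$F\colon B\to PA$. Therefore
\[
\lambda_A\cdot TE\cong G\cdot\lambda_{PA}\cdot TPF
\cong G\cdot PTF\cdot\lambda_B,
\]
which is a $Ty_B$-extension.

For (D4), the 1-cell $\lambda_A\cdot u_{PA}\cong Pu_A$ is a homomorphism.
Finally, $\lambda_A\cdot m_{PA}\cong Pm_A\cdot\lambda_{TA}\cdot T\lambda_A$ is
a $T^2y_A$-extension, by Proposition \ref{key}(2) with $L=Ty_A$ and
$N=Pm_A\cdot\lambda_{TA}$.
\end{proof}

\subsection{From Laws over KZ Doctrines to Liftings}

It remains to prove $(d)\Longrightarrow(a)$. In view of Proposition
\ref{transport}, this only requires certain 1-cells to be extensions.

\begin{thm}\label{da}
In Theorem \ref{main}, (d) implies (a).
\end{thm}

\begin{proof}
Each $Ty_A$ is an embedding by Remark \ref{restate}, and hence so is each
$T^ny_A$ by Proposition \ref{key}(1). By Lemma \ref{emb}(2), extensions along
these maps into objects $PX$ are closed under composition with homomorphisms.
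For a pseudo $T$-algebra $(A,x)$, put $z_x=Px\cdot\lambda_A$, and let $\xi_x$
be the isomorphism
\[
y_A\cdot x\cong Px\cdot y_{TA}\by{\omega_2}z_x\cdot Ty_A.
\]
We claim:
\begin{quote}
$(**)$ If $L$ is an embedding and $H$ is an $L$-extension with codomain $PA$,
then $z_x\cdot TH$ is a $TL$-extension.
\end{quote}
Indeed, $H\cong E\cdot R_L$ for a homomorphism $E\colon PB\to PA$, where $B$ is
the domain of $L$. By (D3), $N=Px\cdot\lambda_A\cdot TE$ is a $Ty_B$-extension.
So $z_x\cdot TH\cong N\cdot TR_L$ is a $TL$-extension by Proposition
\ref{key}(2).

Starting from the $y_A$-extension $1_{PA}$, three applications of $(**)$ show
that $z_x$, $z_x\cdot Tz_x$ and $z_x\cdot Tz_x\cdot T^2z_x$ are extensions
along $Ty_A$, $T^2y_A$ and $T^3y_A$. By (D4), $z_x\cdot u_{PA}$ and
$z_x\cdot m_{PA}$ are extensions along $y_A$ and $T^2y_A$. Proposition
\ref{transport}(1) now gives a pseudo $T$-algebra $\widetilde P(A,x)=(PA,z_x)$
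and a pseudo $T$-morphism $\widetilde y=(y_A,\xi_x)$ into it.

Let $(B,x')$ be a second pseudo $T$-algebra and $E\colon PA\to PB$ a
homomorphism. Then $E\cdot z_x$ is a $Ty_A$-extension and
$E\cdot z_x\cdot Tz_x$ is a $T^2y_A$-extension, while $z_{x'}\cdot TE$ is a
$Ty_A$-extension by $(**)$. So parts (2) and (3) of Proposition \ref{transport}
apply to every such $E$.

By (3), a pseudo $T$-morphism $\widetilde P(A,x)\to\widetilde P(B,x')$ lying
over a homomorphism is a $\widetilde y$-extension. By (2), every pseudo
$T$-morphism $F\colon(A,x)\to\widetilde P(B,x')$ is isomorphic to the
restriction of one of these, which may be taken to lie over any chosen left
extension $\overline F$. By Lemma \ref{ext}(1), the $\widetilde y$-extensions
$\widetilde P(A,x)\to\widetilde P(B,x')$ are thus exactly the pseudo
$T$-morphisms lying over homomorphisms. These contain the identities and are
closed under composition, so $(\widetilde P,\widetilde y)$ is a KZ doctrine
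lifting $P$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences\label{consequences}}

We end with two corollaries. For the first, let $h\C$ be the category with the
objects of $\C$, whose morphisms are the isomorphism classes of 1-cells. The
pseudomonads $T$ and $P$ induce ordinary monads $hT$ and $hP$ on $h\C$.

\begin{cor}
The conditions of Theorem \ref{main} hold if and only if there is a
distributive law $hT\,hP\to hP\,hT$ in the sense of Beck. There is at most one
such law.
\end{cor}

\begin{proof}
A pseudo-distributive law clearly induces such a law. Conversely, choose
representatives $\lambda_A$ for the components of a law on $h\C$. Naturality
and three of Beck's axioms give the four isomorphisms of a bare law. The
remaining axiom gives $\Phi_A\cong\lambda_A\cdot T\mu_A$. Hence
$\Phi_A\cdot T\theta_A$ is conjugate to
$\lambda_A\cdot T(\mu_A\cdot\theta_A)$, which is invertible by (K2). So (g)
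holds. Uniqueness follows from $\lambda_A\cong R_{Ty_A}$ in Proposition
\ref{Ty}.
\end{proof}

The second corollary is the essential uniqueness of \cite[Cor.~49]{walker}.

\begin{cor}
Let $(\lambda,\omega_i)$ and $(\lambda',\omega_i')$ be two pseudo-distributive
laws, or two pseudo-distributive laws over a KZ pseudomonad. There is a unique
modification $\kappa\colon\lambda\To\lambda'$ with
$(\kappa\cdot Ty)\circ\omega_2=\omega_2'$. It is invertible, and carries each
$\omega_i$ to $\omega_i'$.
\end{cor}

\begin{proof}
Both are bare laws, so $\lambda_A$ and $\lambda_A'$ are $Ty_A$-extensions. This
determines an invertible $\kappa_A$. The modification axiom for $\kappa$ and
its compatibility with $\omega_1$, $\omega_3$ and $\omega_4$ equate 2-cells out
of
\[
PTf\cdot\lambda_A,\qquad Pu_A,\qquad
Pm_A\cdot\lambda_{TA}\cdot T\lambda_A,\qquad\Phi_A.
\]
These are extensions along $Ty_A$, $y_A$, $T^2y_A$ and $Ty_{PA}$ respectively,
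so it suffices to check the equations after restriction. The restrictions of
$\lambda_f$, $\omega_1$, $\omega_3$ and $\omega_4$ are expressed in terms of
$\omega_2$ by the modification axiom for $\omega_2$, by (C2), by (C3) and by
(C5) respectively, and likewise for $\lambda'$. The restricted equations
therefore follow from $(\kappa\cdot Ty)\circ\omega_2=\omega_2'$.
\end{proof}

\end{document}
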